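\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Elementary Derivation of the Subelliptic Heat Kernel\\ on the CR Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Baudoin and Wang that expresses the subelliptic heat kernel of the CR sphere $\bS^{2n+1}$ as an integral of the Riemannian heat kernel. The proof rests on one Gaussian integral and on the fact that a spherical harmonic of degree $\ell$ is a trigonometric polynomial of degree at most $\ell$ on each Hopf circle. The binomial theorem then gives the expansion of the kernel in Jacobi polynomials, and a beta integral gives Geller's Green function.
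\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the main result of Baudoin and Wang \cite{BW}. Let $L=\Delta-T^2$ be the sub-Laplacian of $\bS^{2n+1}\subset\C^{n+1}$, $n\ge1$, where $\Delta$ is the Laplace-Beltrami operator and $T$ is the Reeb field. Write $z_{n+1}=e^{i\theta}\cos r$. The result states that the heat kernel of $L$ issued from the north pole is
\begin{equation}\label{main}
p_t(r,\theta)=\frac{1}{\sqrt{4\pi t}}\int_{-\infty}^{+\infty}e^{-\frac{(y+i\theta)^2}{4t}}\,q_t(\cos r\cosh y)\,dy,
\end{equation}
where $q_t(\cos\delta)$ is the Riemannian heat kernel at distance $\delta$.

As Baudoin and Wang point out, (\ref{main}) expresses the formal identity $e^{tL}=e^{-tT^2}e^{t\Delta}$. The difficulty is that $e^{-tT^2}$ runs a heat equation backward in time. We deal with it one degree at a time. A spherical harmonic of degree $\ell$ contains only the frequencies $e^{ik\theta}$ with $|k|\le\ell$. On these, $e^{-tT^2}$ is multiplication by $e^{tk^2}$, which is a Gaussian integral, and
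\[
e^{tk^2}e^{-t\ell(\ell+2n)}\le e^{-2n\ell t}.
\]
This inequality lets us sum over $\ell$. It gives at once the existence of $p_t$, the absolute convergence of the integral, and the equality (\ref{main}). The whole argument is in Proposition \ref{series} and Theorem \ref{integral}. Its only outside input is the classical theory of spherical harmonics, which is already needed to write down the series for $q_t$. Propositions \ref{jacobi} and \ref{green} are not used for (\ref{main}). They recover the Jacobi expansion of \cite{BW} and the Green function of Geller \cite{G} from the same series. We do not revisit the small-time asymptotics and the distance formula, which are deduced from (\ref{main}) in \cite{BW}.

Let us compare this with earlier work. The case $n=1$ of (\ref{main}) is due to Baudoin and Bonnefont \cite{BB}. The proof in \cite{BW} computes $L$ in coordinates adapted to the Hopf fibration, extracts its radial part, and checks the heat equation and the initial condition for the right-hand side of (\ref{main}). The Jacobi expansion is proved there separately, from the differential equation, completeness and norms of the Jacobi polynomials. Greiner \cite{Gr} derives the kernel by a Hamiltonian method. Analytic continuation along the fibers is used for the quaternionic Hopf fibration in \cite{BW2,BDW} and for circle bundles in \cite{MMZ}. The closest argument to ours that we know is that of Bauer, Han and Yang \cite[Section 2]{BHY}, who prove an analogue of (\ref{main}) on compact Lie groups. They obtain a smooth kernel from H\"ormander's theorem, show that the vertical heat flow carries it to the Riemannian kernel, continue the latter holomorphically, and apply Hall's inversion theorem \cite{H} for the Segal-Bargmann transform. Our Gaussian integral is Hall's formula for a single character of the circle. Because we apply it to polynomials, we need no radial operator, no verification of a heat equation or of a limit as $t\to0$, no hypoellipticity and no inversion theorem. The splitting of spherical harmonics under the circle action is classical, and its use on the CR sphere goes back to Folland \cite{F1}. None of the formulas below is new; the contribution is the shorter route to them.

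\section{The sub-Laplacian and spherical harmonics on $\bS^{2n+1}$}

\subsection{The CR sphere and its sub-Laplacian}

Let $\mu$ be the Riemannian measure of the unit sphere $\bS^{2n+1}\subset\C^{n+1}$ and let $N=(0,\dots,0,1)$ be the north pole. For $z\in\bS^{2n+1}$ we put
\[
\zeta=z_{n+1}=e^{i\theta}\cos r,\qquad r\in[0,\pi/2],\quad\theta\in\R.
\]
The Reeb field and the sub-Laplacian are
\[
Tf(z)=\frac{d}{d\phi}f(e^{i\phi}z)\Big|_{\phi=0},\qquad L=\Delta-T^2 .
\]
The operator $L$ is real and commutes with the unitary group. Since $T$ is a Killing field of length one, $L$ is symmetric and nonpositive on $C^\infty(\bS^{2n+1})\subset L^2(\mu)$.

\begin{remark}
This standard expression for $L$ agrees with the definition $2\sum_j(T_j\overline{T_j}+\overline{T_j}T_j)$ used in \cite{BW}, where $T_j=\partial_{z_j}-\overline{z_j}\cS$ and $\cS=\sum_jz_j\partial_{z_j}$. Indeed, at $|z|=1$ that sum expands to $\Delta_{\R^{2n+2}}-4\cS\overline{\cS}-2nE$, with $E=\cS+\overline{\cS}$, while $\Delta_{\R^{2n+2}}=\Delta+E^2+2nE$ and $4\cS\overline{\cS}=E^2+T^2$.
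\end{remark}

\subsection{Spherical harmonics}

Let $\cH_\ell$ be the space of restrictions to the sphere of the complex-valued harmonic polynomials on $\R^{2n+2}$ that are homogeneous of degree $\ell$. The Gegenbauer polynomials $C_\ell^n$, of degree $\ell$, are defined by
\begin{equation}\label{gegenbauer}
(1-2sx+s^2)^{-n}=\sum_{\ell\ge0}C_\ell^n(x)s^\ell .
\end{equation}
We use two textbook facts (see \cite[Chapters 1 and 2]{DX}).
\begin{itemize}
\item[(a)] The spaces $\cH_\ell$ are finite dimensional and invariant under rotations and complex conjugation. Their orthogonal sum is $L^2(\mu)$, and $\Delta=-\ell(\ell+2n)$ on $\cH_\ell$.
\item[(b)] With $c_n=\Gamma(n)/(2\pi^{n+1})$, the zonal harmonic $Z_\ell(z)=c_n(\ell+n)C_\ell^n(\re\zeta)$ belongs to $\cH_\ell$, and $\int Z_\ell f\,d\mu=f(N)$ for every $f\in\cH_\ell$.
\end{itemize}
Thus the Riemannian heat kernel issued from $N$ is $q_t(\re\zeta)$, where
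\begin{equation}\label{q}
q_t(x)=\sum_{\ell\ge0}e^{-t\ell(\ell+2n)}\,c_n(\ell+n)C_\ell^n(x).
\end{equation}
For $x=\cos w$ with $w\in\C$, the left-hand side of (\ref{gegenbauer}) is $(1-se^{iw})^{-n}(1-se^{-iw})^{-n}$. Its coefficients are majorized by those of $(1-se^{|\im w|})^{-2n}$, so
\begin{equation}\label{bound}
c_n(\ell+n)|C_\ell^n(\cos w)|\le M_\ell\,e^{\ell|\im w|},\qquad M_\ell=c_n(\ell+n)\binom{\ell+2n-1}{2n-1}.
\end{equation}
Note that $M_\ell$ is a polynomial in $\ell$. In particular (\ref{q}) defines an entire function of $x$, which gives the meaning of $q_t$ in (\ref{main}) when $\cos r\cosh y>1$.

\section{The subelliptic heat kernel}

By (a), $L$ preserves each $\cH_\ell$, and so it has an orthonormal basis of eigenfunctions. It is therefore essentially self-adjoint, and $e^{tL}$ acts on $\cH_\ell$ as the exponential of a real symmetric matrix. The heat kernel issued from $N$ is the continuous function $p_t$ such that
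\begin{equation}\label{def}
\int p_tf\,d\mu=(e^{tL}f)(N).
\end{equation}
By density, it is determined by the validity of (\ref{def}) for $f\in\bigcup_\ell\cH_\ell$.

\subsection{Spectral decomposition}

Since $C_\ell^n$ is a polynomial of degree $\ell$, we can write
\begin{equation}\label{fourier}
c_n(\ell+n)C_\ell^n(\cos r\cos w)=\sum_{|k|\le\ell}\gamma_{\ell,k}(r)e^{ikw},\qquad w\in\C .
\end{equation}
We shall use this finite identity twice: at $w=\theta$ to obtain $p_t$, and at $w=iy$ to obtain the integrand of (\ref{main}).

\begin{proposition}\label{series}
For $t>0$ we have
\begin{equation}\label{summable}
\sum_{\ell\ge0}\sum_{|k|\le\ell}e^{-t\ell(\ell+2n)+tk^2}\sup_r|\gamma_{\ell,k}(r)|<\infty,
\end{equation}
and the heat kernel of $L$ issued from $N$ is
\begin{equation}\label{p}
p_t(r,\theta)=\sum_{\ell\ge0}\sum_{|k|\le\ell}e^{-t\ell(\ell+2n)+tk^2}\gamma_{\ell,k}(r)e^{ik\theta}.
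\end{equation}
\end{proposition}

\begin{proof}
By (\ref{fourier}), $Z_\ell=\sum_{|k|\le\ell}Z_{\ell,k}$, where
\[
Z_{\ell,k}(z)=\gamma_{\ell,k}(r)e^{ik\theta}=\frac1{2\pi}\int_0^{2\pi}e^{-ik\phi}Z_\ell(e^{i\phi}z)\,d\phi .
\]
This and (\ref{bound}) give $|\gamma_{\ell,k}|\le M_\ell$. As $k^2\le\ell^2$, the sum in (\ref{summable}) is at most $\sum_\ell(2\ell+1)M_\ell e^{-2n\ell t}$, which is finite.

The function $Z_{\ell,k}$ lies in $\cH_\ell$, being a superposition of rotations of $Z_\ell$, and $TZ_{\ell,k}=ikZ_{\ell,k}$. Hence $LZ_{\ell,k}=(k^2-\ell(\ell+2n))Z_{\ell,k}$. The right-hand side of (\ref{p}) is therefore $\sum_\ell e^{tL}Z_\ell$, a uniformly convergent series of continuous functions. For $f\in\cH_j$, orthogonality, symmetry and (b) give
\[
\int\Big(\sum_\ell e^{tL}Z_\ell\Big)f\,d\mu=\int(e^{tL}Z_j)f\,d\mu=\int Z_j\,e^{tL}f\,d\mu=(e^{tL}f)(N),
\]
which is (\ref{def}).
\end{proof}

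\begin{remark}
The existence of a kernel was not assumed. By unitary invariance, replacing $\zeta$ with $\sum_jz_j\overline{z'_j}$ in (\ref{p}) gives (\ref{def}) at any pole $z'$. We get a continuous function of $(z',z)$ whose integral operator agrees with $e^{tL}$ on every $\cH_\ell$, and hence on $L^2(\mu)$.
\end{remark}

The values of the coefficients $\gamma_{\ell,k}$ play no part in the proof of (\ref{main}), and the reader may go directly to Theorem \ref{integral}. They can, however, be read off from (\ref{gegenbauer}), and this yields \cite[Proposition 3.1]{BW}. All we need about the Jacobi polynomials is their explicit expression \cite[(4.21.2) and (4.1.3)]{Sz},
\begin{equation}\label{explicit}
P_m^{\alpha,\beta}(2x-1)=\sum_{j=0}^m(-1)^{m-j}\binom{m+\beta}{m-j}\binom{m+\alpha+\beta+j}{j}x^j .
\end{equation}

\begin{proposition}\label{jacobi}
Let $\lambda_{m,k}=4m(m+|k|+n)+2|k|n$. For $t>0$, with absolute and uniform convergence in $(r,\theta)$,
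\[
p_t(r,\theta)=c_n\sum_{k\in\mathbb Z}\sum_{m\ge0}(2m+|k|+n)\binom{m+|k|+n-1}{n-1}e^{-\lambda_{m,k}t+ik\theta}(\cos r)^{|k|}P_m^{n-1,|k|}(\cos2r).
\]
\end{proposition}

\begin{proof}
For small $u,v$, let
\begin{equation}\label{F}
F(u,v)=(1-u\zeta-v\overline\zeta+uv)^{-n}=\sum_{a,b\ge0}F_{a,b}(\zeta)u^av^b .
\end{equation}
Setting $u=v=s$ and comparing with (\ref{gegenbauer}) gives $C_\ell^n(\re\zeta)=\sum_{a+b=\ell}F_{a,b}(\zeta)$. Also $F_{a,b}(e^{i\phi}\zeta)=e^{i(a-b)\phi}F_{a,b}(\zeta)$. Hence
\begin{equation}\label{ZF}
Z_{a+b,a-b}=c_n(a+b+n)F_{a,b},
\end{equation}
and the other $Z_{\ell,k}$ vanish. By the binomial theorem,
\[
F(u,v)=\big((1-v\overline\zeta)-u(\zeta-v)\big)^{-n}=\sum_{a\ge0}\binom{a+n-1}{n-1}u^a(\zeta-v)^a(1-v\overline\zeta)^{-a-n}.
\]
Take $a=m+k$ with $k\ge0$. By (\ref{explicit}), the coefficient of $v^m$ in $(\zeta-v)^a(1-v\overline\zeta)^{-a-n}$ is
\[
\sum_{j=0}^m(-1)^{m-j}\binom{m+k}{m-j}\zeta^{k+j}\binom{m+k+n-1+j}{j}\overline\zeta^{\,j}=\zeta^kP_m^{n-1,k}(\cos2r).
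\]
This computes $F_{m+k,m}$, and $F_{m,m+k}$ is its conjugate. It remains to substitute in (\ref{p}), noting that $\ell(\ell+2n)-k^2=\lambda_{m,k}$ when $\ell=2m+|k|$.
\end{proof}

\begin{remark}
The functions (\ref{ZF}) are the zonal harmonics for the unitary group, whose expression by Jacobi polynomials is classical (see for instance \cite{F2}).
\end{remark}

\subsection{Integral representation}

We now prove the main formula, \cite[Proposition 3.2]{BW}.

\begin{theorem}\label{integral}
For $n\ge1$, $t>0$, $r\in[0,\pi/2]$ and $\theta\in\R$,
\[
p_t(r,\theta)=\frac{1}{\sqrt{4\pi t}}\int_{-\infty}^{+\infty}e^{-\frac{(y+i\theta)^2}{4t}}\,q_t(\cos r\cosh y)\,dy,
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
By (\ref{q}) and by (\ref{fourier}) at $w=iy$,
\begin{equation}\label{qy}
q_t(\cos r\cosh y)=\sum_{\ell\ge0}\sum_{|k|\le\ell}e^{-t\ell(\ell+2n)}\gamma_{\ell,k}(r)e^{-ky}.
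\end{equation}
The Gaussian integral $\int_\R e^{-y^2/4t-\xi y}dy=\sqrt{4\pi t}\,e^{t\xi^2}$, at $\xi=k+\frac{i\theta}{2t}$ and at $\xi=k$, gives
\[
\int_\R e^{-\frac{(y+i\theta)^2}{4t}}e^{-ky}\frac{dy}{\sqrt{4\pi t}}=e^{tk^2}e^{ik\theta},
\qquad
\int_\R\Big|e^{-\frac{(y+i\theta)^2}{4t}}e^{-ky}\Big|\frac{dy}{\sqrt{4\pi t}}=e^{tk^2}e^{\frac{\theta^2}{4t}}.
\]
Multiply (\ref{qy}) by $e^{-(y+i\theta)^2/4t}/\sqrt{4\pi t}$. By the second identity and (\ref{summable}), the resulting series converges absolutely in $L^1(dy)$, so it can be integrated term by term. By the first identity, the result is (\ref{p}).
\end{proof}

\subsection{The Green function of the conformal sub-Laplacian}

As a by-product, the generating function (\ref{F}) also sums the series for $(-L+n^2)^{-1}$.

\begin{proposition}\label{green}
The Green function of $-L+n^2$ with pole at $N$ is
\[
G(r,\theta)=\frac{\Gamma(\frac n2)^2}{8\pi^{n+1}|1-\zeta|^n}=\frac{\Gamma(\frac n2)^2}{8\pi^{n+1}(1-2\cos r\cos\theta+\cos^2r)^{n/2}} .
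\]
\end{proposition}

\begin{proof}
For $\frac12\le s<1$, let $G_s=\sum_\ell s^\ell(n^2-L)^{-1}Z_\ell$. Since $|Z_{\ell,k}|\le M_\ell$, this series converges uniformly, and by (\ref{ZF}) the expansion (\ref{F}) holds for $|u|,|v|<1$. As in Proposition \ref{series},
\[
\int G_sf\,d\mu=s^j\big((n^2-L)^{-1}f\big)(N),\qquad f\in\cH_j .
\]
It is thus enough to show that $G_s\to G$ in $L^1(\mu)$ as $s\to1$.

The eigenvalue of $n^2-L$ on $F_{a,b}$ is $(a+b+n)^2-(a-b)^2=(2a+n)(2b+n)$, and
\[
\frac{a+b+n}{(2a+n)(2b+n)}=\frac14\int_0^1(x^a+x^b)\,x^{\frac n2-1}dx .
\]
So (\ref{ZF}) gives
\[
G_s=\frac{c_n}4\int_0^1\big(F(sx,s)+F(s,sx)\big)\,x^{\frac n2-1}dx .
\]
For $(u,v)=(sx,s)$ or $(s,sx)$, the real part of $1-u\zeta-v\overline\zeta+uv$ is
\[
(1-s)(1-sx)+s(1+x)(1-\re\zeta)\ge\tfrac14|z-N|^2 .
\]
As $|z-N|^{-2n}$ is integrable on $\bS^{2n+1}$, dominated convergence applies in $(x,z)$. Changing $x$ to $1/x$ in the second term of the limit, we find that $G_s$ tends in $L^1(\mu)$ to
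\[
\frac{c_n}4\int_0^\infty\frac{x^{\frac n2-1}\,dx}{\big((1-\overline\zeta)+x(1-\zeta)\big)^n}.
\]
Finally, the beta integral $\int_0^\infty x^{\frac n2-1}(B+xA)^{-n}dx=A^{-\frac n2}B^{-\frac n2}\,\Gamma(\frac n2)^2/\Gamma(n)$ holds for $A,B>0$, and hence by analyticity for $\re A,\re B>0$. The limit is therefore $G$.
\end{proof}

\begin{remark}
This is Geller's formula \cite{G}, in the normalization of \cite[Proposition 3.4]{BW}.
\end{remark}

\end{document}
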